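\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{\textsc{A test for a constant correlation matrix under arbitrary volatility and arbitrary serial dependence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a test for a constant correlation matrix that needs neither a condition on the variances nor a weak dependence condition. The data are a centered Gaussian time series multiplied entrywise by arbitrary positive volatilities. The level holds in every finite sample, even if the serial dependence is arbitrary within each of arbitrarily many independent stationary regimes, and changes of order $T^{-1/2}$ are detected in short memory series. For stationary series, a second version uses Brownian bridge quantiles, has the correct asymptotic size uniformly over all spectral measures, and has the local power of the sign-based CUSUM test with known long-run covariance. The main tool is a dimension-free lower tail bound for quadratic forms in the signs of a Gaussian vector.
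\end{abstract}

\section{Introduction}

Measured correlations between asset returns rise in crises. Volatilities rise at the same time, and it is disputed how much of the first effect is caused by the second (Forbes and Rigobon, 2002). A test for constant correlations should therefore not react to the variances. It should not react to persistence either, since a slowly moving stationary series can look like a series with a break.

The fluctuation tests of Wied, Kr\"amer and Dehling (2012) and Wied (2017) assume essentially constant variances, more than four moments and near-epoch dependence. Wied (2017, Section 2) doubts that any fluctuation test for correlations can allow arbitrary variance changes under the null hypothesis, and asks in his conclusion how far transformations of the data can relax the assumptions.

Later work has relaxed them in part. Dehling, Vogel, Wendler and Wied (2017) avoid moment conditions by using Kendall's tau. Demetrescu and Wied (2019) and Dette, Wu and Zhou (2019) filter out parametric or piecewise smooth variances. Mies (2023) allows paths of finite power variation, provided that they can be estimated at a rate faster than $T^{-1/4}$. All these tests need weak serial dependence. Signs are a classical protection against heteroscedasticity (Campbell and Dufour, 1995), and the quadrant correlation of Blomqvist (1950) has been used for this purpose by Hansen and Luo (2023). Archakov (2026) tests for constant correlations under an arbitrary common volatility, with constant relative scales and i.i.d.\ directions of the return vectors. As for serial dependence, P\"otscher (2002) and Preinerstorfer and P\"otscher (2016) show that long-run variance estimators, and the usual tests for a mean that are built on them, break down when the spectrum is unrestricted.

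We show that both restrictions can be removed together if the series behind the volatilities is Gaussian. Every component may have its own volatility process, about which nothing is assumed. The latent series may have long memory, may be non-ergodic, and may change its serial dependence at unknown dates. We obtain a test with finite-sample level that detects changes of order $T^{-1/2}$ in short memory series. In the stationary case, we also obtain a test with the usual critical values whose size is asymptotically correct uniformly over the whole model. To our knowledge, no earlier correlation test is valid under arbitrary volatility and arbitrary autocorrelation at once.

The idea is as follows. A product of two signs is an even function of Gaussian variables, so its partial sums are controlled by the sum of \emph{squared} autocorrelations. This goes back to Bartlett (1935), Breuer and Major (1983) and Arcones (1994). Unlike the spectral density at zero, this sum can be bounded from above using the data. If the Gaussian series were observed, such a bound would follow from small ball estimates for Gaussian polynomials (Carbery and Wright, 2001). Under arbitrary volatility, however, only the signs are usable. Our main step is an inequality showing that the signs of a Gaussian vector cannot hide its dependence, whatever the covariance matrix is.

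The price is latent Gaussianity and a known center. We prove that neither assumption can simply be dropped.

Section 2 introduces the tests and establishes their level. Section 3 treats power, Section 4 gives lower bounds, and Section 5 concludes. The appendix contains the proofs.

\section{The Fluctuation Test}

We observe $X_{i,t}$ for $1\le i\le p$ and $1\le t\le T$. We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and the $\ell_1$-norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and the Frobenius norm, and $\|\cdot\|_q$ for the $L_q(\Pb)$-norm. Sums over $t$ run over those dates for which all terms are observed.

\begin{assumption}\label{model}
$X_{i,t}=\sigma_{i,t}Z_{i,t}$, where the $Z_{i,t}$ are jointly Gaussian with mean zero and variance one, and the $\sigma_{i,t}$ are arbitrary positive random variables.
\end{assumption}

The volatilities may depend on $Z$ in any way and need not have moments. This covers deterministic variance paths, stochastic volatility with leverage, and GARCH models with Gaussian or multivariate $t$ innovations. It also covers time-varying transformations of the margins that preserve signs.

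Let $R_t=(\rho^{ij}_t)$ be the correlation matrix of $\bZ_t=(Z_{1,t},\ldots,Z_{p,t})'$. For deterministic volatilities, $R_t$ is the Pearson correlation matrix of the observations at date $t$. In a Gaussian GARCH model it is the conditional correlation matrix. We test
\[
H_0:R_1=\ldots=R_T,
\]
and write $\rho^{ij}$ for the common value of $\rho^{ij}_t$ under $H_0$.

Put $S_{i,t}=\sign X_{i,t}=\sign Z_{i,t}$. The signs of component $i$ form the vector $S^i\in\{\pm1\}^T$, and those of date $t$ form $\bS_t\in\{\pm1\}^p$. Restricting attention to signs costs nothing in the worst case over the volatilities, because $\sigma_{i,t}=1/|Z_{i,t}|$ is allowed. By the arcsine law, $G^{ij}_t:=S_{i,t}S_{j,t}$ has expectation $\theta^{ij}_t=\frac2\pi\arcsin\rho^{ij}_t$. With a bar denoting the average over time, define
\[
Q^{ij}=\max_{k\le T}\Big|\sum_{t\le k}(G^{ij}_t-\bar G^{ij})\Big|,\qquad \hat w_{ij}=1-|\bar G^{ij}|.
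\]
Let $\Gamma^i$ be the $T\times T$ correlation matrix of $(Z_{i,1},\ldots,Z_{i,T})$. Under $H_0$, the order of $Q^{ij}$ turns out to be at most $\|\Gamma^i\|_F+\|\Gamma^j\|_F$. The following inequality allows us to bound this unknown scale.

\begin{theorem}\label{sign}
Let $Z\sim N(0,\Gamma)$, where $\Gamma$ is any correlation matrix of any dimension, and let $S$ be the vector of signs of $Z$. Then, for all $x>0$,
\[
\Pb\big(S'\Gamma S\le x\|\Gamma\|_F^2\big)\le4x^{1/10}.
\]
\end{theorem}

For an interval $I\subseteq\{1,\ldots,T\}$ and $s\in\{\pm1\}^T$, let
\[
\nu(I,s)=\frac1{|I|}\sum_{h\in\mathbb Z}\Big(\sum_{t:\,t,t+h\in I}s_ts_{t+h}\Big)^2 .
\]
The user chooses one of four descriptions of the serial dependence. Each comes with a normalizing function $N$.

\begin{assumption}\label{dep}
One of the following conditions holds for every component $i$.
\begin{itemize}
\item[(S)] The component is a stretch of a stationary process. Here $N(s)^2=\nu(\{1,\ldots,T\},s)$.
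\item[(R)] The dates can be split into consecutive intervals $I_1,I_2,\ldots$ on each of which the component is a stretch of a stationary process. The stretches on $I_a$ and $I_b$ are uncorrelated if $|a-b|\ge K$, where $K\ge1$ is given. Here $N(s)^2=K\max\sum_a\nu(I_a,s)$, with the maximum over all partitions into intervals.
\item[(L)] $\Gamma^i$ lies in a given linear space $\mathcal L$ of symmetric matrices that contains the identity. Here $N(s)=\|\Pi(ss')\|_F$, where $\Pi$ is the orthogonal projection onto $\mathcal L$.
\item[(G)] $\Gamma^i$ lies in a given set $\mathcal G$ of correlation matrices that contains the identity. Here $N(s)=\sup_{\Gamma\in\mathcal G}s'\Gamma s/\|\Gamma\|_F$.
\end{itemize}
\end{assumption}

No condition requires autocorrelations to decay within a regime, and the lead-lag correlations between components are unrestricted. In (R), the number, the dates and the spectra of the regimes are unknown and may differ between components. With $K=1$, there may be any number of independent regimes. General $K$ covers $K$ arbitrarily dependent regimes, and also all nonstationary $(K-1)$-dependent series. The maximum in (R) can be computed by dynamic programming.

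The test statistic is
\[
A_T=\max_{i<j}\frac{\hat w_{ij}^2\,Q^{ij}}{N(S^i)+N(S^j)}.
\]
The factor $\hat w_{ij}^2$ protects against correlations near $\pm1$. The central result on the level is the following.

\begin{theorem}\label{level}
There is an absolute constant $C_0$ such that, under $H_0$ and Assumptions \ref{model} and \ref{dep}, for all $T$, $p$ and $x>0$,
\[
\Pb(A_T>x)\le C_0\,p^2x^{-1/13}.
\]
\end{theorem}

Thus, rejecting when $A_T>c_\alpha:=(C_0p^2/\alpha)^{13}$ gives a test of level $\alpha$. Since the bound is uniform, it extends to mixtures of null laws, for example to regimes with random dates.

The value $c_\alpha$ does not depend on $T$, but it is far too conservative for applications. For stationary series, this loss can be removed asymptotically by checking from the signs whether the usual Brownian approximation applies. Let $G_t=(G_t^{ij})_{i<j}\in\R^d$ with $d=p(p-1)/2$, let $m=\lfloor T^{1/4}\rfloor$, and put
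\[
\hat E=\sum_{|h|\le m}\frac1T\sum_t(G_{t+h}-\bar G)(G_t-\bar G)',\qquad
B_T=\max_{k\le T}\frac1{\sqrt T}\Big|\hat E^{-1/2}\sum_{t\le k}(G_t-\bar G)\Big|_1,
\]
with $B_T=0$ if $\hat E$ is not positive definite. Further, let
\begin{gather*}
J(\omega)=\frac1{\sqrt T}\sum_t\bS_te^{\im t\omega},\qquad \hat\gamma(h)=\frac1T\sum_t\bS_{t+h}\bS_t',\\
\Delta_T=\sum_{|h|>m}\|\hat\gamma(h)\|_F^2-\sum_{|h|\le m}(\tr\hat\gamma(h))^2 .
\end{gather*}
The statistic $\Delta_T$ measures the dependence at all lags beyond $m$. Its second term is the familiar bias correction for an integrated squared periodogram, compare Dette, Preu\ss\ and Vetter (2011). Let $\Omega_T$ be the event that
\[
\sup_\omega|J(\omega)|^2\le\log^2T,\qquad \Delta_T\le T^{-1/20},\qquad
\min\Big\{\lambda_{\min}(\hat E),\ \min_{i<j}\hat w_{ij}\Big\}\ge\frac1{\log T}.
\]
Let $B^d$ be a vector of $d$ independent standard Brownian bridges, and let $q_\alpha$ be the $(1-\alpha)$-quantile of $\sup_s|B^d(s)|_1$. This is the critical value of Wied (2017). The \emph{calibrated test} rejects if
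\[
\big(\Omega_T\text{ occurs and }B_T>q_\alpha\big)\quad\text{or}\quad A_T>\log T,
\]
where $A_T$ uses the normalization (S). It contains no unspecified constant.

\begin{theorem}\label{size}
Fix $p$. As $T\to\infty$,
\[
\sup\Pb(\text{the calibrated test rejects})\to\alpha,
\]
where the supremum is over all models in Assumption \ref{model} for which $(\bZ_t)$ is stationary.
\end{theorem}

The calibrated test also remains valid in the classical situation without Gaussianity. Suppose that $(G_t)$ has a constant mean and satisfies a functional central limit theorem with a nonsingular covariance matrix that $\hat E$ estimates consistently. Then $B_T$ has the usual limit, and $A_T=O_\Pb(1)$ because $N\ge\sqrt T$.

\section{Power and Local Power}

We measure a change in the correlation of the pair $(i,j)$ by
\[
D^{ij}=\max_{k\le T}\frac1T\Big|\sum_{t\le k}(\theta^{ij}_t-\bar\theta^{ij})\Big|.
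\]
This allows multiple and gradual changes. If $\rho^{ij}_t$ jumps once, by $\delta$ after date $k$, then $D^{ij}\ge\frac2\pi|\delta|k(T-k)/T^2$. The next theorem does not require Assumption \ref{dep}.

\begin{theorem}\label{power}
Let Assumption \ref{model} hold. There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[(a)] Let $\max_t|\rho^{ij}_t|\le1-\varepsilon$ with $\varepsilon>0$, and let $F\ge\max\{\|\Gamma^l\|_F,\|N(S^l)\|_2\}$ for $l=i,j$. Then, for $x\ge1$,
\[
\Pb(A_T\le x)\le\frac{CxF}{\varepsilon^2\,T D^{ij}} .
\]
\item[(b)] The normalization (S) satisfies $\|N(S^i)\|_2\le C\|\Gamma^i\|_F$.
\item[(c)] The normalization (R) satisfies $\|N(S^i)\|_2\le C\sqrt{KT}\,\|\Gamma^i\|$.
\item[(d)] The normalization (L) satisfies $\|N(S^i)\|_2^2\le T+2\dim\mathcal L$ if $\Gamma^i$ is the identity.
\end{itemize}
\end{theorem}

Combining this with Theorem \ref{level} gives

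\begin{cor}\label{rates}
Fix $p$ and $\alpha$, and let the correlations $\rho^{ij}_t$ of some pair be bounded away from $\pm1$. The level-$\alpha$ test $\{A_T>c_\alpha\}$ has power tending to one in each of the following cases:
\begin{itemize}
\item[(i)] it uses (R) with fixed $K$, $\|\Gamma^i\|$ and $\|\Gamma^j\|$ are bounded, and $\sqrt T D^{ij}\to\infty$;
\item[(ii)] it uses (L) with $\dim\mathcal L=O(T)$, the two components are white noise, and $\sqrt TD^{ij}\to\infty$;
\item[(iii)] it uses (S), and $TD^{ij}/(\|\Gamma^i\|_F+\|\Gamma^j\|_F)\to\infty$.
\end{itemize}
\end{cor}

Case (i) says that arbitrary volatility and arbitrarily many regimes of arbitrary serial dependence under $H_0$ do not change the parametric rate. In case (iii), the rate is $T^{-1/2}$ for square summable autocorrelations, and $T^{-\beta}$ if they decay like $h^{-\beta}$ with $\beta<1/2$. For an ergodic Gaussian component, the mean ergodic theorem gives $2\|\Gamma^i\|_F^2/T^2=\Var(T^{-1}\sum_tZ_{i,t}^2)\to0$. Hence the test is consistent against every fixed correlation break, at a fixed fraction of the sample, between two ergodic Gaussian series with nonsingular correlation matrices.

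We turn to the calibrated test. Let $(\bZ^0_t)$ be a centered stationary Gaussian process with unit variances, nonsingular correlation matrix $R=(\rho^{ij})$ and
\[
\sum_h|h|^{1/10}\,\|\E\bZ^0_h\bZ_0^{0\prime}\|<\infty.
\]
Assume that the long-run covariance matrix $E$ of its sign products is positive definite. Let $g$ be a bounded, Riemann integrable function on $[0,1]$ whose values are symmetric matrices with zero diagonal. The local alternatives are
\[
\bZ_t=R_t^{1/2}R^{-1/2}\bZ^0_t,\qquad R_t=R+T^{-1/2}g(t/T),
\]
with arbitrary volatilities.

\begin{theorem}\label{local}
Under these alternatives, the calibrated test coincides with $\{B_T>q_\alpha\}$ with probability tending to one. Moreover, $B_T\to_d\sup_{0\le s\le1}|B^d(s)+E^{-1/2}H(s)|_1$, where
\[
H^{ij}(s)=\frac{2}{\pi\sqrt{1-(\rho^{ij})^2}}\Big(\int_0^sg_{ij}(u)\,du-s\int_0^1g_{ij}(u)\,du\Big).
\]
\end{theorem}

This is also the limit of the infeasible statistic with the true $E$ in place of $\hat E$. Validity over all spectral measures therefore costs no local power.

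\section{Lower Bounds}

The next theorem shows that the rate in Corollary \ref{rates}(iii) is sharp at every strength of dependence, and explains the role of the remaining assumptions. Tests may be randomized and may use the full data.

\begin{theorem}\label{lower}
\begin{itemize}
\item[(a)] Let $p=2$, $T\ge8$, $1\le n\le T/4$ and $0<\kappa\le1/2$. There are a stationary null law and an alternative within total variation distance $\kappa$ of each other. Both have $\sigma\equiv1$, stationary components and $\|\Gamma^1\|_F=\|\Gamma^2\|_F=T/\sqrt{2n}$. The alternative has $|\rho_t^{12}|\le1/2$ and $D^{12}\ge\kappa\|\Gamma^1\|_F/(9T)$.
\item[(b)] Suppose that $\varphi$ has level $\alpha$ under Assumption \ref{model} without Assumption \ref{dep}. Then $\varphi(x)\le2^p\alpha$ for every data set $x$ without zero entries. The same bound holds under (S) if $X_{i,t}=\mu_i+\sigma_{i,t}Z_{i,t}$ with unknown $\mu_i$.
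\item[(c)] Suppose that $\varphi$ has level $\alpha$ for all strictly stationary series with standard normal margins. Consider independent Gaussian observations whose correlation matrix switches once between two given values. Then the power of $\varphi$, averaged over the $T$ break dates and the two directions, is at most $\alpha$.
\end{itemize}
\end{theorem}

The doubt of Wied (2017) is justified if the distribution is unrestricted, even without serial dependence. Take i.i.d.\ Gaussian pairs with correlation $\rho\ne0$. In the second half of the sample, multiply the first component by independent, identically distributed, nondegenerate positive factors $\sigma_t$ with $\E\sigma_t^2=1$. The result has constant variances, and its Pearson correlation jumps from $\rho$ to $\rho\,\E\sigma_t$. But it is a mixture of null laws with deterministic variance paths, so no valid test detects the jump. Assumption \ref{model} attributes such a change to the volatility.

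\section{Conclusion}

In the latent Gaussian model, constancy of a correlation matrix can be tested at the parametric rate without assumptions on variances or moments and without weak dependence under the null hypothesis. For stationary series, this is possible with the standard critical values and without loss of local power relative to the usual test based on signs. We have not optimized the exponents or the thresholds in $\Omega_T$, and we have not studied the calibrated test by simulation. Open questions are the best exponent in Theorem \ref{sign}, an asymptotically exact calibration under (R), and latent series with unknown constant means.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Archakov, I. (2026): A robust similarity estimator. arXiv:2601.12198.
\item Arcones, M. A. (1994): Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22, 2242--2274.
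\item Barber, R. F. and M. Kolar (2018): ROCKET: robust confidence intervals via Kendall's tau for transelliptical graphical models. \emph{Ann. Statist.} 46, 3422--3450.
\item Bartlett, M. S. (1935): Some aspects of the time-correlation problem in regard to tests of significance. \emph{J. Roy. Statist. Soc.} 98, 536--543.
\item Blomqvist, N. (1950): On a measure of dependence between two random variables. \emph{Ann. Math. Statist.} 21, 593--600.
\item Breuer, P. and P. Major (1983): Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13, 425--441.
\item Campbell, B. and J.-M. Dufour (1995): Exact nonparametric orthogonality and random walk tests. \emph{Rev. Econ. Statist.} 77, 1--16.
\item Carbery, A. and J. Wright (2001): Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 233--248.
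\item Chatterjee, S. (2009): Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 1--40.
\item Chen, W.-K., N. Dafnis and G. Paouris (2015): Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280, 643--689.
\item Dehling, H., D. Vogel, M. Wendler and D. Wied (2017): Testing for changes in Kendall's tau. \emph{Econometric Theory} 33, 1352--1386.
\item Demetrescu, M. and D. Wied (2019): Testing for constant correlation of filtered series under structural change. \emph{Econometrics J.} 22, 10--33.
\item Dette, H., P. Preu\ss\ and M. Vetter (2011): A measure of stationarity in locally stationary processes with applications to testing. \emph{J. Amer. Statist. Assoc.} 106, 1113--1124.
\item Dette, H., W. Wu and Z. Zhou (2019): Change point analysis of correlation in non-stationary time series. \emph{Statist. Sinica} 29, 611--643.
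\item Forbes, K. J. and R. Rigobon (2002): No contagion, only interdependence. \emph{J. Finance} 57, 2223--2261.
\item Gallagher, P. X. (1967): The large sieve. \emph{Mathematika} 14, 14--20.
\item Hansen, P. R. and Y. Luo (2023): Robust estimation of realized correlation. arXiv:2310.19992.
\item Mies, F. (2023): Functional estimation and change detection for nonstationary time series. \emph{J. Amer. Statist. Assoc.} 118, 1011--1022.
\item M\'oricz, F. (1976): Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrsch. Verw. Gebiete} 35, 299--314.
\item Nourdin, I. and D. Nualart (2020): The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} 176, 203--218.
\item Nourdin, I., G. Peccati and A. R\'eveillac (2010): Multivariate normal approximation using Stein's method and Malliavin calculus. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46, 45--58.
\item Pisier, G. (1988): Riesz transforms: a simpler analytic proof of P. A. Meyer's inequality. \emph{S\'eminaire de Probabilit\'es} XXII, 485--501.
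\item P\"otscher, B. M. (2002): Lower risk bounds and properties of confidence sets for ill-posed estimation problems. \emph{Econometrica} 70, 1035--1065.
\item Preinerstorfer, D. and B. M. P\"otscher (2016): On size and power of heteroskedasticity and autocorrelation robust tests. \emph{Econometric Theory} 32, 261--358.
\item Wied, D. (2017): A nonparametric test for a constant correlation matrix. \emph{Econometric Reviews} 36, 1157--1172. arXiv:1210.1412.
\item Wied, D., W. Kr\"amer and H. Dehling (2012): Testing for a change in correlation at an unknown point in time using an extended functional delta method. \emph{Econometric Theory} 28, 570--589.
\end{list}}

\appendix
\section{Appendix}

The letter $C$ denotes constants that may change from line to line. They are absolute in the proofs of Theorems \ref{sign}, \ref{level} and \ref{power}, and may otherwise depend on $p$. We write $\M f=\frac1{2\pi}\int_{-\pi}^\pi f(\omega)\,d\omega$. We use four known results.

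\medskip\noindent
(T1) \emph{Gaussian H\"older inequality} (Chen, Dafnis and Paouris, 2015, Theorem 1). Let $W_1,\ldots,W_n$ be jointly Gaussian, each standard normal in $\R^r$, with joint covariance matrix at most $\operatorname{diag}(L_1I_r,\ldots,L_nI_r)$. Then $\E\prod_tg_t(W_t)\le\prod_t\|g_t(W_t)\|_{L_t}$ for nonnegative $g_t$.

\medskip\noindent
(T2) \emph{Meyer's inequalities} (see Pisier, 1988). Let $\mathcal N$ multiply the $q$-th Hermite component of a function of a standard Gaussian vector by $q$, and put $\mathcal R=\nabla\mathcal N^{-1/2}$. For centered $F\in L_4$, we have $C^{-1}\|F\|_4\le\|\mathcal RF\|_4\le C\|F\|_4$ in every dimension. This extends to vector-valued $F$, with the Frobenius norm on $\mathcal RF$: apply it to $\langle F,\gamma\rangle$ for an independent standard Gaussian vector $\gamma$, and average the fourth powers.

\medskip\noindent
(T3) \emph{Maximal inequality} (M\'oricz, 1976, Theorem 1). If $\E|\sum_{t\in I}U_t|^4\le a(I)^2$ for all intervals $I$, where $a\ge0$ is superadditive, then $\E\max_{k\le n}|\sum_{t\le k}U_t|^4\le Ca(\{1,\ldots,n\})^2$.

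\medskip\noindent
(T4) \emph{Stein kernels} (Chatterjee, 2009; Nourdin, Peccati and R\'eveillac, 2010, Theorem 3.5). Let $Z$ and $Z^*$ be independent $N(0,\bG)$ vectors with $\|\bG\|\le L$. Let $F=(F_k)$ consist of centered smooth functions of $Z$ with $|\nabla F_k|\le a_1$ and $\|\nabla^2F_k\|\le a_2$. Put
\[
\tau_{kl}=\int_0^1\nabla F_l(Z)'\,\bG\,\E\big[\nabla F_k(vZ+\sqrt{1-v^2}Z^*)\,\big|\,Z\big]\,dv .
\]
Then $\E F_k\phi(F)=\sum_l\E\tau_{kl}\partial_l\phi(F)$ for polynomials $\phi$, so that $\E\tau=\Cov(F)$. The $1$-Wasserstein distance between $F$ and $N(0,I)$ is at most $(\E\|\tau-I\|_F^2)^{1/2}$. Since $|\nabla\tau_{kl}|\le2La_1a_2$, the Gaussian Poincar\'e inequality $\Var f(Z)\le L\,\E|\nabla f(Z)|^2$ gives
\begin{equation}\label{stein}
\Var(\tau_{kl})\le4L^3a_1^2a_2^2 .
\end{equation}

The first lemma collects consequences of (T1)--(T3). Sub-Gaussian bounds for signs appear in Barber and Kolar (2018). The covariance bound in (b) is of the type in Arcones (1994), and the use of (T2) follows Nourdin and Nualart (2020).

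\begin{lemma}\label{tools}
Let $W_1,\ldots,W_n$ be as in (T1), with $K_{st}=\E W_sW_t'$. Let $U_t=f_t(W_t)$ be bounded and centered.
\begin{itemize}
\item[(a)] $\Var(\sum_tU_t)\le\sum_tL_t\E U_t^2$ and $\E\exp(\sum_tU_t)\le\exp(\frac12\sum_tL_t\|U_t\|_\infty^2)$.
\item[(b)] If the $f_t$ are even, then $|\E U_sU_t|\le\|K_{st}\|^2\|U_s\|_2\|U_t\|_2$ and
\[
\Big\|\max_{k\le n}\Big|\sum_{t\le k}U_t\Big|\Big\|_4^2\le C\max_t\|U_t\|_4^2\sum_{s,t}\|K_{st}\|^2 .
\]
\end{itemize}
\end{lemma}

\noindent{\it Proof.} For (a), apply (T1) to $g_t=e^{\lambda f_t}$. Expansion at $\lambda=0$ gives the first bound, and Hoeffding's lemma gives the second.

For (b), conditional expectation of a function of $W_t$ given $W_s$ acts on the $q$-th Hermite component by the $q$-th tensor power of $K_{st}$. Only $q\ge2$ occurs, which gives the covariance bound. Next, write $W_t=A_t\xi$ with $\xi$ standard Gaussian and $A_tA_t'=I_r$. Then $\mathcal RU_t=A_t'(\mathcal Rf_t)(W_t)$. This is odd and hence centered, so $\mathcal R^2U_t=A_t'H_tA_t$ with $H_t=(\mathcal R^2f_t)(W_t)$. By (T2), $\|H_t\|_4\le C\|U_t\|_4$. Moreover,
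\[
\Big\|\sum_{t\in I}A_t'H_tA_t\Big\|_F^2=\sum_{s,t\in I}\tr(H_s'K_{st}H_tK_{ts})\le\sum_{s,t\in I}\|H_s\|_F\|H_t\|_F\|K_{st}\|^2 .
\]
Two applications of (T2) give $\|\sum_{t\in I}U_t\|_4^2\le C\max_t\|U_t\|_4^2\sum_{s,t\in I}\|K_{st}\|^2$. The right side is superadditive in $I$, so (T3) applies.\hfill$\blacksquare$

\medskip
The next lemma is the core of the paper. It says that the signs are aligned with the strong part of a Gaussian vector on every event that is not too small.

\begin{lemma}\label{core}
Let $Z=Y+W$ have unit variances, where $Y$ and $W$ are independent centered Gaussian vectors and $\|\Cov(W)\|\le u$. Put $v=\E|Y|^2$ and $S=\sign Z$. For every event $\mathcal E$ of probability $\delta$,
\[
\E\big[\langle S,Y\rangle1_{\mathcal E}\big]\ge\frac{\delta^3v}{12}-\sqrt{3\delta uv}.
\]
\end{lemma}

\noindent{\it Proof.} Let $y_j^2=\Var(Y_j)$ and $w_j^2=\Var(W_j)=1-y_j^2$. Since $w_j\le1$,
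\[
\Lambda:=\E[\langle S,Y\rangle\,|\,Y]=\sum_j|Y_j|\,\Pb(|W_j|<|Y_j|\,|\,Y)\ge\frac23\sum_j\min(Y_j^2,|Y_j|).
\]
For $y_j>0$, we have $\Pb(|Y_j|\le\delta y_j/2)\le\delta/2$. Hence the $j$-th minimum is at least $\delta^2y_j^2/4$ on a subset of $\mathcal E$ of probability at least $\delta/2$. This gives $\E[\Lambda1_{\mathcal E}]\ge\delta^3v/12$.

By Chebyshev's inequality, $\Var(Y_jS_j\,|\,Y)\le\min(Y_j^2,2w_j^2)$. Terms with $w_j=0$ are constant given $Y$. To the others we apply Lemma \ref{tools}(a), conditionally on $Y$, with the variables $W_j/w_j$ and $L_j=u/w_j^2$. We obtain
\[
\E(\langle S,Y\rangle-\Lambda)^2\le u\sum_j\min\Big(\frac{y_j^2}{1-y_j^2},2\Big)\le3uv .
\]
The Cauchy--Schwarz inequality completes the proof.\hfill$\blacksquare$

\bigskip\noindent{\it Proof of Theorem \ref{sign}}\\
We may assume $x<1$. Write $Z=\sum_k\sqrt{\lambda_k}\,\xi_ke_k$, where $\lambda_k$ and $e_k$ are the eigenvalues and orthonormal eigenvectors of $\Gamma$ and the $\xi_k$ are independent standard normal. For $u>0$, let $Y^u$ be the part of this sum with $\lambda_k>u$, and let $v(u)=\sum_{\lambda_k>u}\lambda_k$. Lemma \ref{core} applies to $Y^u$ and $Z-Y^u$.

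Put $b=\sqrt x\|\Gamma\|_F$, $\mathcal E=\{S'\Gamma S\le b^2\}$ and $\delta=\Pb(\mathcal E)$. Since $b$ and all $\lambda_k$ are at most $\|\Gamma\|_F$,
\[
V:=\int_0^bv(u)\,du=\sum_k\lambda_k\min(\lambda_k,b)\ge b\|\Gamma\|_F .
\]
Moreover,
\[
\int_0^b\langle S,Y^u\rangle\,du=\sum_k\sqrt{\lambda_k}\langle S,e_k\rangle\min(\lambda_k,b)\xi_k
\le(S'\Gamma S)^{1/2}\Big(\sum_k\min(\lambda_k,b)^2\xi_k^2\Big)^{1/2}.
\]
The last sum has expectation at most $V$. We integrate the inequality of Lemma \ref{core} over $u\in(0,b)$ and use Cauchy--Schwarz twice:
\[
\frac{\delta^3V}{12}\le b\sqrt{\delta V}+\int_0^b\sqrt{3\delta uv(u)}\,du\le\big(1+\sqrt{3/2}\big)\,b\sqrt{\delta V}.
\]
Hence $\delta^{5/2}\le27b/\sqrt V\le27x^{1/4}$, which gives $\delta\le4x^{1/10}$.\hfill$\blacksquare$

\bigskip\noindent{\it Proof of Theorem \ref{level}}\\
We repeatedly use that, for random vectors $U$ and $U^*$,
\begin{equation}\label{block}
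\|\Cov(U,U^*)\|_F^2\le\|\Cov(U)\|_F\,\|\Cov(U^*)\|_F .
\end{equation}
This follows from $\|AB'\|_F^2=\tr(A'AB'B)\le\|AA'\|_F\|BB'\|_F$.

\emph{The denominator.} We claim that, in all four cases of Assumption \ref{dep},
\begin{equation}\label{gauge}
\Pb\big(N(S^i)\le x\|\Gamma^i\|_F\big)\le10x^{1/10},\qquad x>0.
\end{equation}
Drop the index $i$. Under (L) and (G), we have $S'\Gamma S\le N(S)\|\Gamma\|_F$, so Theorem \ref{sign} gives the claim.

Let $I$ be an interval of length $n$ on which the component is stationary with autocorrelation function $r$, and let $\Gamma_I$ and $S_I$ be the restrictions to $I$. Applying \eqref{block} to the two halves of a stretch of length $2n$ gives
\[
n\sum_{|h|<n}r(h)^2\le\sum_{|h|<2n}(2n-|h|)r(h)^2\le4\|\Gamma_I\|_F^2 .
\]
By Cauchy--Schwarz over the lags, $S_I'\Gamma_IS_I\le2\|\Gamma_I\|_F\,\nu(I,S)^{1/2}$. Theorem \ref{sign} yields
\begin{equation}\label{nu}
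\Pb\big(\nu(I,S)\le x^2\|\Gamma_I\|_F^2\big)\le4(2x)^{1/10}.
\end{equation}
This settles (S).

Under (R), let $I_a$ be the true regimes and $F_a=\|\Gamma_{I_a}\|_F$. By \eqref{block}, $\|\Gamma\|_F^2\le2K\sum_aF_a^2$. Thus $N(S)\le x\|\Gamma\|_F$ implies $\sum_a\nu(I_a,S)\le2x^2\sum_aF_a^2$. In that case, the regimes with $\nu(I_a,S)\le4x^2F_a^2$ carry at least half of $\sum_aF_a^2$. By \eqref{nu} and Markov's inequality, this has probability at most $8(4x)^{1/10}\le10x^{1/10}$.

\emph{The numerator.} Fix $i<j$. Without assuming $H_0$, suppose that $\max_t|\rho^{ij}_t|\le1-\varepsilon$. Let $W_t$ be the vector $(Z_{i,t},Z_{j,t})'$ multiplied by the inverse square root of its covariance matrix. Then $G_t^{ij}$ is an even function of $W_t$, and \eqref{block} gives $\sum_{s,t}\|K_{st}\|^2\le\varepsilon^{-2}(\|\Gamma^i\|_F+\|\Gamma^j\|_F)^2$. By Lemma \ref{tools}(b),
\begin{equation}\label{num}
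V^{ij}:=\max_k\Big|\sum_{t\le k}(G^{ij}_t-\theta^{ij}_t)\Big|\quad\text{satisfies}\quad\|V^{ij}\|_4\le\frac C\varepsilon\big(\|\Gamma^i\|_F+\|\Gamma^j\|_F\big).
\end{equation}

\emph{Conclusion.} Under $H_0$, we have $Q^{ij}\le2V^{ij}$. If $|\rho^{ij}|=1$, then $Q^{ij}=0$. Otherwise, put $w=1-|\theta^{ij}|>0$. Then
\begin{equation}\label{w}
\E\hat w_{ij}\le w,\qquad1-|\rho^{ij}|=1-\cos(\pi w/2)\ge w^2 .
\end{equation}
Let $0<\delta<1$. By \eqref{gauge}, \eqref{num} and \eqref{w}, outside an event of probability $22\delta$,
\[
\hat w_{ij}\le\frac w\delta,\qquad Q^{ij}\le\frac{C(\|\Gamma^i\|_F+\|\Gamma^j\|_F)}{\delta^{1/4}w^2},\qquad N(S^l)>\delta^{10}\|\Gamma^l\|_F\quad(l=i,j).
\]
The ratio for the pair $(i,j)$ in $A_T$ is then at most $C\delta^{-13}$. A union bound over the pairs finishes the proof.\hfill$\blacksquare$

\bigskip
Theorem \ref{size} needs three more lemmas. We write $\bG$ for the covariance matrix of the whole array $(Z_{i,t})$.

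\begin{lemma}\label{smooth}
Let the array have $n$ dates and $\|\bG\|\le L$. It need not be stationary. Put $J(\omega)=n^{-1/2}\sum_t\bS_te^{\im t\omega}$ and $\Phi=\M|J|^4$.
\begin{itemize}
\item[(a)] $\E\Phi\le CL^2$ and $\E|\Phi-\E\Phi|\le CL^2n^{-1/6}$.
\item[(b)] Uniformly in $\omega$,
\[
\big|\E|J|^4-(\E|J|^2)^2-\|\E J\bar J'\|_F^2-\|\E JJ'\|_F^2\big|\le CL^{5/2}n^{-1/14}.
\]
\item[(c)] If $U=n^{-1}\sum_t\prod_{l\le q}S_{i_l,t+h_l}$, where $q\le4$ and $t$ runs over any admissible set of dates, then $\E|U-\E U|\le C\sqrt L\,n^{-1/3}$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} Let a tilde indicate that $\sign z$ is replaced by $\psi(z)=\tanh(z/\eta)$, where $0<\eta\le1$. We have $|\psi'|\le\eta^{-1}$ and $|\psi''|\le\eta^{-2}$. For standard normal $Z$, we also have $\E|\psi(Z)-\sign Z|\le C\eta$ and $\E\psi'(Z)^2\le C/\eta$. By Lemma \ref{tools}(a),
\[
\|J(\omega)\|_6+\|\tilde J(\omega)\|_6\le C\sqrt L,\qquad\|J(\omega)-\tilde J(\omega)\|_2\le C\sqrt{L\eta}.
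\]
Hence $\E\Phi\le CL^2$ and $\E\big||J|^4-|\tilde J|^4\big|\le CL^2\sqrt\eta$. The other terms in (b) also change by at most $CL^2\sqrt\eta$.

(a) The derivative of $\tilde\Phi$ with respect to $Z_{i,t}$ is $4n^{-1/2}\psi'(Z_{i,t})\operatorname{Re}\M(|\tilde J|^2\overline{\tilde J_i}e^{\im t\omega})$. Bessel's inequality gives $|\nabla\tilde\Phi|^2\le16\eta^{-2}n^{-1}\M|\tilde J|^6$. By the Poincar\'e inequality, $\Var\tilde\Phi\le CL^4\eta^{-2}n^{-1}$. Choose $\eta=n^{-1/3}$.

(b) Let $F_1,\ldots,F_4$ be real or imaginary parts of coordinates of $\tilde J(\omega)$. Then (T4) applies with $a_1=\eta^{-1}$ and $a_2=\eta^{-2}n^{-1/2}$, and
\[
\E F_1F_2F_3F_4=\E\tau_{12}F_3F_4+\E\tau_{13}F_2F_4+\E\tau_{14}F_2F_3 .
\]
By \eqref{stein}, replacing each $\tau_{1l}$ by $\E F_1F_l$ costs at most $CL^{5/2}\eta^{-3}n^{-1/2}$. So the fourth moments obey the Gaussian product formula up to this error. Choose $\eta=n^{-1/7}$.

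(c) We have $\E|U-\tilde U|\le C\eta$ and $|\partial\tilde U/\partial Z_{i,t}|\le4\psi'(Z_{i,t})/n$. Hence $\Var\tilde U\le CL/(n\eta)$. Choose $\eta=n^{-1/3}$.\hfill$\blacksquare$

\medskip
We apply this with $n=T$. Put $\gamma(h)=\E\hat\gamma(h)$. Since $J\bar J'=\sum_h\hat\gamma(h)e^{\im h\omega}$, Parseval's identity gives
\[
\Delta_T=\Phi-\sum_{|h|\le m}\big\{\|\hat\gamma(h)\|_F^2+(\tr\hat\gamma(h))^2\big\}.
\]
Using Lemma \ref{smooth} and $mT^{-1/3}\le T^{-1/12}$, we obtain $\E|\Delta_T-\bar\Delta_T|\le CL^{5/2}T^{-1/14}$, where
\begin{equation}\label{delta}
\bar\Delta_T=\sum_{|h|>m}\big\{\|\gamma(h)\|_F^2+(\tr\gamma(h))^2\big\}+\M\|\E JJ'\|_F^2 .
\end{equation}

\begin{lemma}\label{period}
Let $Z_1,\ldots,Z_T$ be a stretch of a scalar centered stationary Gaussian process with unit variance and correlation matrix $\Gamma$. Put $\Psi(\omega)=\sum_tS_te^{\im t\omega}$. If the event $\mathcal E=\{\sup_\omega|\Psi(\omega)|^2\le T\ell\}$ has probability $\delta>0$, then $\|\Gamma\|\le C\delta^{-11}\ell$.
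\end{lemma}

\noindent{\it Proof.} Write $Z_t=\operatorname{Re}\int_{[0,\pi]}e^{\im t\omega}\zeta(d\omega)$. Here the real and imaginary parts of $\zeta$ are independent Gaussian white noises whose control measure $\mu$ is the spectral measure folded onto $[0,\pi]$. Partition $[0,\pi]$ into intervals $I_1,\ldots,I_T$ of length $\pi/T$. Let $Z^l$ be the contribution of $I_l$, let $\mu_l=\mu(I_l)$, and put $\lambda=T\max_l\mu_l$.

For $P(\omega)=\sum_tx_te^{\im t\omega}$ with real $x$, the large sieve argument of Gallagher (1967) gives
\[
\sum_l\sup_{I_l}|P|^2\le\frac T\pi\int_0^\pi|P|^2+2\int_0^\pi|PP'|\le8T|x|^2 .
\]
So the covariance matrix of any sum of vectors $Z^l$ has norm at most $8T$ times the largest $\mu_l$ involved. In particular, $\|\Gamma\|\le8\lambda$.

Put $u=24^{-3}\delta^5\lambda$, and let $Y$ be the sum of those $Z^l$ with $T\mu_l>u$. Then $v=\E|Y|^2\ge\lambda$ and $\|\Cov(Z-Y)\|\le8u$. Lemma \ref{core} gives $\E[\langle S,Y\rangle1_{\mathcal E}]\ge\delta^3v/24$.

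For an upper bound, fix $\omega_l\in I_l$ and expand $e^{\im t\omega}$ around $\omega_l$:
\[
\langle S,Z^l\rangle=\operatorname{Re}\sum_{k\ge0}\frac{\Psi^{(k)}(\omega_l)}{k!}\int_{I_l}(\omega-\omega_l)^k\zeta(d\omega).
\]
On $\mathcal E$, Bernstein's inequality for trigonometric polynomials gives $|\Psi^{(k)}|\le T^k\sqrt{T\ell}$. The integral has $L_2$-norm at most $(\pi/T)^k\sqrt{2\mu_l}$. Therefore
\[
\E[\langle S,Y\rangle1_{\mathcal E}]\le e^\pi\sqrt{2\ell}\sum_{l:\,T\mu_l>u}\sqrt{T\mu_l}\le e^\pi\sqrt{2\ell}\,\frac v{\sqrt u}.
\]
The two bounds give $u\le C\delta^{-6}\ell$, which is the claim.\hfill$\blacksquare$

\medskip
From now on, $a\lesssim b$ means $a=O(b\log^cT)$ for some fixed $c$. For a stationary process, whose law may depend on $T$, put $r(h)=\E\bZ_{t+h}\bZ_t'$, $\theta=\E G_t$, $c(h)=\Cov(G_{t+h},G_t)$ and
\[
E_T=\sum_{|h|\le m}c(h),\qquad\chi_T=\sum_{m<|h|<T}(1-|h|/T)\|r(h)\|_F^2 .
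\]
The first $p$ columns of $\bG$ have length at most $\|\bG\|$, so
\begin{equation}\label{col}
\sum_{|h|<T}\|r(h)\|_F^2\le2p\|\bG\|^2 .
\end{equation}

\begin{lemma}\label{fclt}
Suppose that $\|\bG\|\lesssim1$, $\max_{i<j}(1-|\rho^{ij}|)^{-1}\lesssim1$ and $\chi_T\lesssim T^{-1/40}$. Then $\|E_T\|\lesssim1$ and $\E\|\hat E-E_T\|\lesssim T^{-1/12}$. If also $E_T$ is positive definite with $\|E_T^{-1}\|\lesssim1$, then $T^{-1/2}E_T^{-1/2}\sum_{t\le sT}(G_t-\theta)$ converges weakly, in the supremum norm, to a standard Brownian motion in $\R^d$.
\end{lemma}

\noindent{\it Proof.} Standardizing each pair as for \eqref{num}, Lemma \ref{tools}(b) gives $\|c(h)\|\lesssim\|r(h)\|_F^2$. By \eqref{col}, $\|E_T\|\lesssim1$. The $h$-th term of $\hat E$ is a polynomial in bounded averages of the type in Lemma \ref{smooth}(c). Its $L_1$-distance from $(1-|h|/T)c(h)$ is therefore $\lesssim T^{-1/3}$. Summing over $|h|\le m$ gives the bound for $\hat E$.

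Split the dates into $b=\lfloor T^{1/100}\rfloor$ blocks of length $n=\lfloor T/b\rfloor$. The fewer than $b$ remaining dates are negligible. Let $\xi=(\xi_1,\ldots,\xi_b)\in\R^{bd}$, where $\xi_l$ is the sum of $n^{-1/2}E_T^{-1/2}(G_t-\theta)$ over block $l$. Treating lags up to $m$ and beyond $m$ separately,
\[
\|\Cov(\xi)-I\|_F\lesssim bm^2/n+b\chi_T\to0 .
\]

Define $\tilde\xi$ by replacing signs by $\psi$ with $\eta=n^{-1/7}$, and centering. Lemma \ref{tools}(a), applied to the standardized pairs, gives $\E|\xi-\tilde\xi|^2\lesssim b\eta$. Hence $\|\Cov(\xi)-\Cov(\tilde\xi)\|_F\lesssim b\sqrt\eta\to0$. The coordinates of $\tilde\xi$ satisfy (T4) with $a_1\lesssim\eta^{-1}$ and $a_2\lesssim\eta^{-2}n^{-1/2}$, since their Hessians are block diagonal in $t$. By \eqref{stein},
\[
\E\|\tau-\Cov(\tilde\xi)\|_F^2\lesssim b^2\eta^{-6}n^{-1}=b^2n^{-1/7}\to0.
\]
Thus $\xi$ can be coupled with a standard Gaussian vector $\xi^*$ so that $\E|\xi-\xi^*|\to0$.

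Since $\max_kb^{-1/2}|\sum_{l\le k}(\xi_l-\xi_l^*)|\le|\xi-\xi^*|$, the partial sum process at the block ends converges to Brownian motion. By Lemma \ref{tools}(b) and \eqref{col}, the largest normalized fluctuation within any block has fourth moment $\lesssim bn^2/T^2\to0$.\hfill$\blacksquare$

\bigskip\noindent{\it Proof of Theorem \ref{size}}\\
Take any sequence of stationary null laws. By Theorem \ref{level}, $\Pb(A_T>\log T)\to0$. Along subsequences with $\Pb(\Omega_T)\to0$, the rejection probability therefore tends to zero. It remains to treat subsequences with $\Pb(\Omega_T)\ge\delta>0$. We show that these satisfy the conditions of Lemma \ref{fclt}.

By Lemma \ref{period}, $\|\bG\|\le\sum_i\|\Gamma^i\|\lesssim1$. By \eqref{w} and Markov's inequality, $1-|\rho^{ij}|\ge\delta^2/\log^2T$. Since $\Delta_T-\bar\Delta_T=o_\Pb(T^{-1/20})$ and $\Delta_T\le T^{-1/20}$ on $\Omega_T$, we have $\bar\Delta_T\le2T^{-1/20}$ for large $T$. The arcsine law gives $\|\gamma(h)\|_F\ge\frac2\pi(1-|h|/T)\|r(h)\|_F$, and all terms in \eqref{delta} are nonnegative. Hence
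\[
\sum_{m<|h|<T}(1-|h|/T)^2\|r(h)\|_F^2\le CT^{-1/20}.
\]
By Cauchy--Schwarz and \eqref{col}, $\chi_T\lesssim T^{-1/40}$.

The first part of Lemma \ref{fclt} and the definition of $\Omega_T$ now give $\lambda_{\min}(E_T)\ge1/(2\log T)$ for large $T$. They also give $\hat E^{-1/2}E_T^{1/2}\to_pI$, because $\|\hat E^{1/2}-E_T^{1/2}\|\le\|\hat E-E_T\|^{1/2}$ for positive semidefinite matrices. By the second part, $B_T\to_d\sup_s|B^d(s)|_1$. This limit has a continuous distribution, so the upper limit of the rejection probability is at most $\alpha$.

The value $\alpha$ is attained by i.i.d.\ standard normal vectors. This follows from Theorem \ref{local} with $g=0$, whose proof does not use the present theorem.\hfill$\blacksquare$

\bigskip\noindent{\it Proof of Theorem \ref{power}}\\
(a) Write $D=D^{ij}$, so that $D\le2$. By \eqref{num}, the event $\{V^{ij}>\varepsilon TD/4\}$ has probability at most $CF/(\varepsilon^2TD)$. Outside it, $Q^{ij}\ge TD-2V^{ij}\ge TD/2$. Since $|\theta^{ij}_t|\le|\rho^{ij}_t|$, we also have $\hat w_{ij}\ge\varepsilon-V^{ij}/T\ge\varepsilon/2$. Thus
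\[
A_T\ge\frac{\varepsilon^2TD}{8\,(N(S^i)+N(S^j))},
\]
and Markov's inequality gives (a).

For the other parts, drop the index $i$. Put $\Psi_I(\omega)=\sum_{t\in I}S_te^{\im t\omega}$, $U(I)=\M|\Psi_I|^4$ and $\Phi_I=U(I)/|I|^2$. By Parseval's identity, $\nu(I,S)=U(I)/|I|=|I|\Phi_I$.

(b) Let $I=\{1,\ldots,T\}$, and put $f=\mathcal R(\sign)$, which lies in $L_4$ by (T2). As in the proof of Lemma \ref{tools},
\[
\|\mathcal R\Psi_I(\omega)\|_F^2=\sum_{s,t}e^{\im(s-t)\omega}f(Z_s)f(Z_t)\Gamma_{st}.
\]
By (T2), Parseval's identity and Cauchy--Schwarz,
\[
\E U(I)\le C\sum_h\E\Big(\sum_{s-t=h}f(Z_s)f(Z_t)\Gamma_{st}\Big)^2\le CT\|\Gamma\|_F^2 .
\]

(c) Put $L=\|\Gamma\|$. For every partition, $\sum_a\nu(I_a,S)\le\sum_t\max_{I\ni t}\Phi_I$. It therefore suffices to show that $\E\max_{I\ni t}\Phi_I\le CL^2$ for each $t$.

Fix $n=2^j$. The intervals $I\ni t$ with $n/2<|I|\le n$ lie in a window of at most $2n+1$ dates. Cut this window into $b\le Cn^{1/18}$ cells of length at most $\lceil n^{17/18}\rceil$. Each such $I$ consists of an interval $I^\circ$ made of whole cells, possibly empty, and at most two pieces that each lie within a cell. Hence
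\[
U(I)\le27\Big(U(I^\circ)+2\max_{\text{pieces}}U\Big).
\]
By Lemma \ref{tools}(a) and (T3), applied for each $\omega$ and each cell,
\[
\E\max_{\text{pieces}}U\le CbL^2n^{34/18}\le CL^2n^{2-1/18}.
\]
There are at most $b^2$ nonempty intervals $I^\circ$. Lemma \ref{smooth}(a) with $p=1$ gives $\E U(I^\circ)\le CL^2n^2$ and
\[
\E\max_{I^\circ}|U(I^\circ)-\E U(I^\circ)|\le Cb^2L^2n^{2-1/6}\le CL^2n^{2-1/18}.
\]
So the maximum of $\Phi_I$ at scale $j$ is at most $CL^2+V_j$, where $V_j\ge0$ and $\E V_j\le CL^22^{-j/18}$. The maximum over all scales is at most $CL^2+\sum_jV_j$, which has expectation at most $CL^2$.

(d) Let $(M_l)$ be an orthonormal basis of $\mathcal L$. For independent signs, $\E(S'M_lS)^2\le(\tr M_l)^2+2$. Summing over $l$ gives $\E N(S)^2\le T+2\dim\mathcal L$.\hfill$\blacksquare$

\bigskip\noindent{\it Proof of Theorem \ref{local}}\\
Mark quantities computed from $\bZ^0$ by a superscript $0$, and let $r$ be its autocovariance function. Constants may now depend on $\bZ^0$ and $g$. The summability condition gives $\sum_{|h|>m}\|r(h)\|_F^2=o(m^{-1/5})=o(T^{-1/20})$ and $E_T^0\to E$. Thus Lemma \ref{fclt} applies to $\bZ^0$.

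Since $\|R_t^{1/2}R^{-1/2}-I\|\le CT^{-1/2}$, the arcsine law gives $\Pb(\bS_t\ne\bS_t^0)\le CT^{-1/2}$. Hence $\E\|\hat E-\hat E^0\|\le CmT^{-1/2}$, and so $\hat E\to_pE$. The difference $G_t-G_t^0$ is an even function of $R^{-1/2}\bZ_t^0$ with $L_4$-norm at most $CT^{-1/8}$. By Lemma \ref{tools}(b), its centered partial sums are $o_\Pb(\sqrt T)$ uniformly. Finally, uniformly in $t$,
\[
\E(G^{ij}_t-G_t^{0,ij})=\frac{2g_{ij}(t/T)}{\pi\sqrt{T(1-(\rho^{ij})^2)}}+O(T^{-1}).
\]
This proves the limit of $B_T$. It also shows that $A_T=O_\Pb(1)$, because $N\ge\sqrt T$, and that the third condition in $\Omega_T$ holds with probability tending to one.

For the other two conditions, note that $\|\E\bZ_s\bZ_t'\|_F\le C\|r(s-t)\|_F$. Hence $\|\bG\|\le C$, and by the arcsine law $\|\E\bS_s\bS_t'\|_F\le C\|r(s-t)\|_F$. By Lemma \ref{tools}(a), $J(\omega)$ is uniformly sub-Gaussian. Since $|dJ/d\omega|\le CT^{3/2}$, a grid of $T^2$ frequencies gives $\sup_\omega|J|^2=O_\Pb(\log T)$. In \eqref{delta}, the first term is $o(T^{-1/20})$. The second term is
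\[
T^{-2}\sum_k\Big\|\sum_{s+t=k}\E\bS_s\bS_t'\Big\|_F^2\le C/T.
\]
Thus $\Delta_T=o_\Pb(T^{-1/20})$, and $\Pb(\Omega_T)\to1$.\hfill$\blacksquare$

\bigskip\noindent{\it Proof of Theorem \ref{lower}}\\
(a) Let $\zeta_l$ and $\zeta_l^*$, $l\le n$, be complex variables all of whose real and imaginary parts are independent standard normal. Put
\[
Z_{1,t}=\frac1{\sqrt n}\operatorname{Re}\sum_{l=1}^n\zeta_le^{2\pi\im lt/T},\qquad
Z_{2,t}=\frac1{\sqrt n}\operatorname{Re}\sum_{l=1}^n\big(\delta\zeta_l+\sqrt{1-\delta^2}\,\zeta^*_l\big)e^{2\pi\im(l+1)t/T}.
\]
Both components are stationary. Since $n+1<T/2$, each $\Gamma^i$ has $2n$ nonzero eigenvalues, all equal to $T/(2n)$. Moreover, $\rho^{12}_t=\delta a_t$ with $a_t=\cos(2\pi t/T)$.

The null law has $\delta=0$ and the alternative has $\delta=\kappa/\sqrt n$. Their Kullback--Leibler divergence is at most $-n\log(1-\delta^2)\le2\kappa^2$, so Pinsker's inequality bounds the total variation distance by $\kappa$. Summation by parts gives
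\[
4TD^{12}\ge\sum_t(\theta^{12}_t-\bar\theta^{12})a_t\ge\frac2\pi\,\delta\sum_ta_t^2=\frac{\delta T}\pi .
\]
Hence $D^{12}\ge\delta/(4\pi)\ge\kappa\|\Gamma^1\|_F/(9T)$.

(b) Let $U_1,\ldots,U_p$ be independent standard normal. Take $Z_{i,t}=U_i\sign x_{i,t}$ and $\sigma_{i,t}=|x_{i,t}|/|U_i|$. Then $R_t=I$ for all $t$, and $X=x$ with probability $2^{-p}$. With unknown centers, take $\mu_i<\min_tx_{i,t}$, $Z_{i,t}=U_i$ and $\sigma_{i,t}=(x_{i,t}-\mu_i)/|U_i|$. Now $Z$ is stationary, and again $X=x$ with probability $2^{-p}$.

(c) Let a regime indicator alternate between two states every $T$ dates, with a phase that is uniform on its $2T$ possible values. Given the indicator, draw independent Gaussian vectors with the corresponding correlation matrix. This series is strictly stationary with standard normal margins. Its law on $T$ consecutive dates is exactly the average of the $2T$ laws in the statement.\hfill$\blacksquare$

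\end{document}
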